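# Entropy and Energy of Determinantal Probability Measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an invariant determinantal probability measure on any countable group is the unique equilibrium state of an explicit energy, namely, minus the logarithm of a Fuglede–Kadison determinant. No decay or spectral gap is required of the kernel, and the group need not be amenable or sofic. This gives a formula for the entropy. On sofic groups, energy minus sofic entropy is the exact rate of large deviations. We also give a quantitative form of Lyons's completeness theorem in the invariant case. On the circle, it yields a common strengthening of that theorem and a theorem of Bourgain and Tzafriri.

## §1. Introduction

Let $E$ be a countable set and $Q$ a positive contraction on $\ell^2(E)$. The **determinantal probability measure** $\mathbf P^Q$ is the law of the random set $\mathfrak S\subseteq E$ with
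$$\mathbf P^Q[A\subseteq\mathfrak S]=\det(Q{\restriction}A)\qquad(A\text{ finite}),$$
where $Q{\restriction}A$ is the compression of $Q$ to $\ell^2(A)$. Write $I_A$ for the projection onto $\ell^2(A)$. When $E$ is finite,
$$\mathbf P^Q[\mathfrak S=A]=|\det(Q-I_{E\setminus A})|. \tag{1.1}$$
Thus $\mathbf P^Q$ is formally a Gibbs measure whose Hamiltonian is minus the logarithm of a determinant. We shall make this precise in infinite volume.

Throughout, a countable group $\Gamma$ acts freely on $E$ with finitely many orbits, and $Q$ commutes with the action. Let $D$ be a set of orbit representatives and let $o$ be a uniform element of $D$, independent of everything else. We identify elements of $E$ with unit vectors of $\ell^2(E)$.

Let $\nu$ be any $\Gamma$-invariant probability measure on $2^E$, and let $\mathfrak S$ have law $\nu$. Define the **energy** of $\nu$ by
$$\mathcal E_Q(\nu):=-\mathbf E\big(\log|Q-I_{E\setminus\mathfrak S}|\,o,\;o\big)\in[0,\infty].$$
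The right side is an integral against a spectral measure on $[0,1]$, and $e^{-\mathcal E_Q(\nu)}$ is the Fuglede–Kadison determinant of the random operator $Q-I_{E\setminus\mathfrak S}$. Next, give the sites independent uniform labels $U_e\in[0,1]$. The **(percolative) entropy** of $\nu$ is the conditional entropy
$$h(\nu):=H\big(\mathbf 1_{\{o\in\mathfrak S\}}\bigm| o,\ U,\ \mathfrak S\cap\{e: U_e<U_o\}\big).$$
For amenable $\Gamma$, this is the usual entropy per site, by the argument of Kieffer (1975). Our main result is the following.

**Theorem 1.1.** *For every invariant $\nu$, we have $h(\nu)\le\mathcal E_Q(\nu)$, with equality iff $\nu=\mathbf P^Q$. Moreover, if an event $\mathcal A$ depends only on a finite set $B\subseteq E$, then*
$$|\nu(\mathcal A)-\mathbf P^Q(\mathcal A)|\le |D|\,|B|\sqrt{2\big(\mathcal E_Q(\nu)-h(\nu)\big)}. \tag{1.2}$$

**Example 1.2.** If $Q=pI$ and $\nu$ has density $q$, then $\mathcal E_Q(\nu)=-q\log p-(1-q)\log(1-p)$. We obtain the classical characterization of product measure.

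**Example 1.3.** If $Q$ is an orthogonal projection, then
$$(Q-I_{E\setminus A})^2=(Q{\restriction}A)\oplus\big((I-Q){\restriction}(E\setminus A)\big).$$
This case includes the uniform spanning forests and their higher-dimensional analogues. Here the energy is infinite whenever the density of $\nu$ differs from that of $\mathbf P^Q$, since one of the two summands then has a kernel. In particular, the energy is not the integral of a continuous potential.

Lyons (2003, §13) and Lyons and Steif (2003) asked for the entropy of a stationary determinantal process. Theorem 1.1 gives a formula.

**Corollary 1.4.** *Let $\mathfrak S$ have law $\mathbf P^Q$ and put $M:=Q-I_{E\setminus\mathfrak S}$. Then*
$$h(\mathbf P^Q)=-\mathbf E\big(\log|M|\,o,o\big)=\sum_{k\ge1}\frac1{2k}\,\mathbf E\big((I-M^2)^ko,\;o\big). \tag{1.3}$$
*The entropy is continuous in $Q$ for the strong operator topology.*

The terms of the series are nonnegative. Its partial sums are therefore convergent lower bounds, complementing the upper bounds from finite windows. The formula is still an expectation under $\mathbf P^Q$; we do not obtain a closed form in terms of the kernel.

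Several earlier results are related. Shirai and Takahashi (2003) proved a Gibbs property when the spectrum of $Q$ lies in $(0,1)$. The entropy of spanning trees is given by a determinant of the Laplacian; see Burton and Pemantle (1993) and Lyons (2010). Fuglede–Kadison determinants also give the entropy of algebraic actions (Deninger 2006, Hayes 2016). Closest to our work is that of Mészáros (2020), who showed that on sofic groups, $h(\mathbf P^Q)$ is the sofic entropy per site along every sofic approximation. Random orders have been used for Gibbs measures by Alpeev (2017), Austin and Podder (2018), and Briceño (2021).

Our proof of Theorem 1.1 uses no finite approximation of the group. This matters because properties of Fuglede–Kadison determinants that hold on sofic groups can fail in general (OpenAI 2026). When finite approximations do exist, the same energy governs large deviations along them (Theorem 5.1).

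For projections, finiteness of (1.3) implies that $Q{\restriction}\mathfrak S$ is a.s. injective. This is the invariant case of the completeness theorem of Lyons (2003, Theorems 7.2 and 7.11). We prove a polynomial bound on the spectrum near $0$ (Theorem 6.1), with the following consequence. For measurable $A\subset\mathbb T:=\mathbb R/\mathbb Z$, let $\mathbf P^A$ be the determinantal measure on $2^{\mathbb Z}$ of the projection onto the Fourier transforms of $L^2(A)$. Lyons (2003, Corollary 7.14) showed that $\mathbf P^A$-a.e. set is complete for $A$ and has Beurling–Malliavin density $|A|$.

**Theorem 1.5.** *Let $0<|A|<1$. For $\mathbf P^A$-a.e. $\Lambda\subset\mathbb Z$ and every $\epsilon\in(0,1)$, there are sets $\Lambda'\subseteq\Lambda\subseteq\Lambda''\subseteq\mathbb Z$ with the following properties.*

(i) *The density of $\Lambda'$ is at least $(1-\epsilon)|A|$, and every $f\in L^2(\mathbb T)$ whose Fourier coefficients vanish off $\Lambda'$ satisfies*
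$$|A|^{-1}\int_A|f|^2\ge2^{-9}\epsilon^2\|f\|_2^2 .$$

(ii) *The density of $\Lambda''$ is at most $|A|+\epsilon(1-|A|)$, and every $f\in L^2(A)$ satisfies*
$$\sum_{n\in\Lambda''}|\widehat f(n)|^2\ge2^{-9}\epsilon^2(1-|A|)\,\|f\|_2^2 .$$

Lyons (2003, §1) asked for a common strengthening of his result and the theorem of Bourgain and Tzafriri (1987); Theorem 1.5 provides one. Riesz sequences and frames of nearly critical density were known to exist (Casazza and Pfander 2012, Bownik and van Velthoven 2025). The new point is that they can be found inside and around a single complete set of exactly critical density.

Section 2 recalls what we need about traces. In Section 3, we express conditional probabilities through a resolvent. Section 4 gives a chain rule for Fuglede–Kadison determinants and deduces Theorem 1.1. Large deviations are treated in Section 5 and completeness in Section 6. Section 7 lists open questions.

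## §2. Review of Traces and Determinants

Suppose $\Gamma$ acts on a probability space, preserving the measure. If $\psi(a,e)$ is a random function whose law is invariant under the diagonal action, then the **mass-transport principle** says that
$$\mathbf E\sum_e\psi(o,e)=\mathbf E\sum_a\psi(a,o),$$
provided $\psi\ge0$ or one side converges absolutely. To see this, write $e=\gamma b$ with $b\in D$ and translate by $\gamma^{-1}$.

It follows that $\tau(T):=\mathbf E(To,o)$ is a normalized trace on the von Neumann algebra of uniformly bounded equivariant random operators; see Aldous and Lyons (2007, §5). We use two standard facts.

First, $\tau(\log|e^T|)=\operatorname{Re}\tau(T)$ (Fuglede and Kadison 1952). Hence, if $\|X\|<1$ and $\log(I+X)$ is defined by its power series, then
$$\tau(\log|I+X|)=\operatorname{Re}\tau\big(\log(I+X)\big). \tag{2.1}$$
Second, define the dimension of an equivariant random closed subspace to be the trace of its projection. If $V_1,V_2\subseteq V$ and $V_1\cap V_2=0$, then
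$$\dim V_1+\dim V_2\le\dim V. \tag{2.2}$$

## §3. Conditioning

We encode $\mathfrak S$ by spins: $\sigma_e:=1$ if $e\in\mathfrak S$ and $\sigma_e:=-1$ otherwise. Functions on $E$ are identified with diagonal operators. Put
$$S:=2Q-I,$$
a self-adjoint contraction. Since $Q-I_{E\setminus\mathfrak S}=\sigma(I+\sigma S)/2$, we have
$$\mathcal E_Q(\nu)=\log2-\tau(\log|I+\sigma S|). \tag{3.1}$$

An element $\rho$ of the compact space $\Omega:=\{-1,0,1\}^E$ is a **partial configuration**; the value $0$ means that a site has not been examined. We write $\rho[e\to\theta]$ for $\rho$ with its value at $e$ replaced by $\theta$. If $\rho$ has finite support $F$, then (1.1), applied to $Q{\restriction}F$, becomes
$$\mathbf P^Q[\sigma=\rho\text{ on }F]=2^{-|F|}\det(I+\rho S). \tag{3.2}$$
The right side is affine in each $\rho_e$. Therefore, flipping each spin independently with probability $(1-r)/2$ transforms $\mathbf P^Q$ into $\mathbf P^{Q_r}$, where
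$$Q_r:=(I+rS)/2\qquad(0\le r\le1).$$

We use two results of Lyons (2003, §§6, 8). Conditioning a determinantal measure on finitely many spins gives the determinantal measure of another positive contraction, and all such measures have negative associations. The following consequence is well known; compare Pemantle and Peres (2014).

**Lemma 3.1.** *Let $Q'$ be any positive contraction with $p:=Q'(e,e)\in(0,1)$. The two laws $\mathbf P^{Q'}[\,\cdot\mid\sigma_e=\pm1]$ can be coupled so that the expected number of disagreements is at most $2$.*

*Proof.* Negative association and Strassen's theorem give a coupling that is monotone off $e$. It disagrees at $f\ne e$ with probability $|Q'(e,f)|^2/(p-p^2)$. These numbers sum to at most $1$ because $(Q')^2\le Q'$. ∎

*For the rest of this section, assume $\|S\|\le r$, where $0<r<1$.* For $\rho\in[-1,1]^E$, define
$$K_\rho:=S(I+\rho S)^{-1}=\sum_{k\ge0}(-1)^kS(\rho S)^k,\qquad m_e(\rho):=K_{\rho[e\to0]}(e,e).$$
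The series shows that $K_\rho$ is self-adjoint with norm at most $r/(1-r)$. It also shows that for each $a\in E$, the map $\rho\mapsto K_\rho a$ is continuous from the product topology to the norm topology.

Suppose $\rho,s\in\Omega$ have disjoint finite supports, that of $s$ being $B$. The factorization $I+(\rho+s)S=(I+sK_\rho)(I+\rho S)$ and (3.2) give
$$\mathbf P^Q[\sigma=s\text{ on }B\mid\sigma=\rho\text{ on }\operatorname{supp}\rho]=2^{-|B|}\det(I+sK_\rho). \tag{3.3}$$
In particular, if $\rho_e=0$, then $m_e(\rho)$ is the conditional mean of $\sigma_e$. By continuity and martingale convergence, it is a version of the conditional mean for infinite supports as well. Also,
$$|m_e(\rho)|\le r\qquad(\rho\in\Omega), \tag{3.4}$$
because $\mathbf P^Q$ arises from the measure with spin matrix $S/r$ by independent flips of probability $(1-r)/2$.

Now let $\rho'$ differ from $\rho$ only at $e$, and put $\theta:=\rho'_e-\rho_e$. The resolvent identity gives
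$$K_{\rho'}(a,b)=K_\rho(a,b)-\theta K_\rho(a,e)K_{\rho'}(e,b).$$
Taking $b=e$, we get $K_{\rho'}(a,e)=K_\rho(a,e)\big(1-\theta K_{\rho'}(e,e)\big)$. Consequently,
$$|K_{\rho'}(a,b)-K_\rho(a,b)|\le C_r\,|K_\rho(a,e)|\,|K_\rho(b,e)|, \tag{3.5}$$
and, for $\rho\in\Omega$ and $|\theta|\le1$,
$$K_{\rho[e\to\theta]}(e,e)=\frac{m_e(\rho)}{1+\theta m_e(\rho)}. \tag{3.6}$$

Call a continuous function $\phi$ on $\Omega$ **tame** if the series
$$\sum_e\max_{\theta\in\{-1,0,1\}}|\phi(\rho[e\to\theta])-\phi(\rho)|$$
converges uniformly in $\rho$. Tame functions form an algebra that contains the coordinates. The vectors $K_\rho a$, for $\rho\in[-1,1]^E$, form a compact subset of $\ell^2(E)$, so their tails are uniformly small. By (3.5) and the Cauchy–Schwarz inequality, the functions $\rho\mapsto K_{u\rho}(a,b)$ are therefore tame, uniformly in $u\in[0,1]$.

Tame functions satisfy Russo's formula.

**Lemma 3.2.** *Given $\alpha,\beta\in\Omega$, let $\rho^t_e:=\beta_e$ if $U_e<t$ and $\rho^t_e:=\alpha_e$ otherwise. If $\phi$ is tame, then*
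$$\phi(\beta)-\phi(\alpha)=\int_0^1\sum_e\mathbf E\big[\phi(\rho^t[e\to\beta_e])-\phi(\rho^t[e\to\alpha_e])\big]\,dt .$$

*Proof.* If $\alpha$ and $\beta$ differ at finitely many sites, then $\mathbf E\phi(\rho^t)$ is a polynomial in $t$ and the integrand is its derivative. In general, take finite sets $F_n\uparrow E$ and replace $\beta$ by $\alpha$ outside $F_n$. As $n\to\infty$, each term converges by continuity, and the tails of the sum are uniformly small. ∎

## §4. The Variational Principle

A finite determinant is a product of conditional probabilities. The next proposition is the analogue for Fuglede–Kadison determinants. When $\|S\|<1$, put
$$\ell_a(\rho):=\big(\log(I+\rho S)\,a,a\big)=\rho_a\int_0^1K_{u\rho}(a,a)\,du .$$
This function is real and tame.

**Proposition 4.1.** *Suppose $\|S\|\le r<1$. Let $(\alpha,\beta)$ be a random pair of partial configurations with invariant joint law, independent of $U$. Then*
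$$\mathbf E\,\ell_o(\beta)-\mathbf E\,\ell_o(\alpha)=\int_0^1\mathbf E\log\frac{1+\beta_o\,m_o(\rho^t)}{1+\alpha_o\,m_o(\rho^t)}\,dt .$$

*Proof.* Fix $\rho\in\Omega$ and $e\in E$, and let $X_\theta:=\rho[e\to\theta]S$ for $|\theta|\le1$. The derivative of $X_\theta$ is $I_{\{e\}}S$, which has rank at most one. Hence the derivative of $X_\theta^k/k$ has trace norm at most $r^k$. Differentiating the power series, we find that $\frac d{d\theta}\log(I+X_\theta)$ has trace norm at most $r/(1-r)$ and has trace
$$\operatorname{tr}\big(I_{\{e\}}S(I+X_\theta)^{-1}\big)=K_{\rho[e\to\theta]}(e,e).$$
Integrate in $\theta$ and use (3.6) to get
$$\sum_a\big[\ell_a(\rho[e\to\theta])-\ell_a(\rho[e\to0])\big]=\log\big(1+\theta m_e(\rho)\big). \tag{4.1}$$
The absolute values of the terms sum to at most $r/(1-r)$.

Put $\psi_t(a,e):=\ell_a(\rho^t[e\to\beta_e])-\ell_a(\rho^t[e\to\alpha_e])$. By Lemma 3.2, the left side of the proposition is $\int_0^1\mathbf E\sum_e\psi_t(o,e)\,dt$. By (4.1), the right side is $\int_0^1\mathbf E\sum_a\psi_t(a,o)\,dt$. They are equal by the mass-transport principle. ∎

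**Proposition 4.2.** *Theorem 1.1 holds when $\|S\|<1$.*

*Proof.* Take $\alpha:=0$ and $\beta:=\sigma$, where $\sigma$ has law $\nu$. Thus $\rho^t$ shows the spins whose labels are less than $t$. Abbreviate $m_e:=m_e(\rho^t)$, and let $m_e^\nu$ be the true conditional mean of $\sigma_e$ given $\rho^t[e\to0]$. By (2.1), (3.1), and Proposition 4.1,
$$\mathcal E_Q(\nu)=-\int_0^1\mathbf E\log\frac{1+\sigma_om_o}2\,dt .$$
By definition, $h(\nu)$ is the same expression with $m_o^\nu$ in place of $m_o$. Let $d(x\,\|\,y)$ be the relative entropy of a spin of mean $x$ with respect to one of mean $y$. Then
$$\mathcal E_Q(\nu)-h(\nu)=\int_0^1\mathbf E\,d(m^\nu_o\,\|\,m_o)\,dt\ge0. \tag{4.2}$$
If $\nu=\mathbf P^Q$, then $m_o^\nu=m_o$ a.s., and equality holds.

It remains to prove (1.2), which implies uniqueness. The argument is an invariant version of the method of Marton (1996). For finitely supported $\rho$, let $\phi_{\mathcal A}(\rho)$ be the $\mathbf P^Q$-probability of $\mathcal A$ given that $\sigma=\rho$ on the support of $\rho$. By (3.3), this is a polynomial in the variables $\rho_a$ and $K_\rho(a,b)$, where $a,b\in B$. It therefore extends to a tame function on $\Omega$, with $\phi_{\mathcal A}(0)=\mathbf P^Q(\mathcal A)$ and $\phi_{\mathcal A}(\sigma)=\mathbf 1_{\mathcal A}(\sigma)$.

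Write $\Delta_e\phi(\rho):=\phi(\rho[e\to1])-\phi(\rho[e\to-1])$. For $\theta=\pm1$, we have
$$\phi_{\mathcal A}(\rho[e\to\theta])-\phi_{\mathcal A}(\rho[e\to0])=\frac{\theta-m_e(\rho)}2\,\Delta_e\phi_{\mathcal A}(\rho), \tag{4.3}$$
$$\sum_{\gamma\in\Gamma}|\Delta_e\phi_{\gamma\mathcal A}(\rho)|\le2|B|. \tag{4.4}$$
For finitely supported $\rho$, equation (4.3) is the law of total probability. Inequality (4.4) follows from Lemma 3.1, since each site lies in $\gamma B$ for at most $|B|$ elements $\gamma$. Both extend to all $\rho$ by continuity.

Apply Lemma 3.2 to $\phi_{\mathcal A}$, and condition the term indexed by $e$ on $\rho^t[e\to0]$. By (4.3),
$$\nu(\mathcal A)-\mathbf P^Q(\mathcal A)=\int_0^1\sum_e\mathbf E\Big[\frac{m_e^\nu-m_e}2\,\Delta_e\phi_{\mathcal A}(\rho^t)\Big]dt .$$
Translate each $e$ into $D$ and use (4.4). This gives
$$|\nu(\mathcal A)-\mathbf P^Q(\mathcal A)|\le|D|\,|B|\int_0^1\mathbf E|m_o^\nu-m_o|\,dt .$$
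Pinsker's inequality says that $|x-y|^2\le2\,d(x\,\|\,y)$. Now (1.2) follows from (4.2) and the Cauchy–Schwarz inequality. ∎

*Proof of Theorem 1.1.* For any contraction $X$ and $0<r<1$,
$$|I+rX|^2=r|I+X|^2+(1-r)(I-rX^*X).$$
Therefore
$$r\big(|I+X|^2+(1-r)^2I\big)\le|I+rX|^2\le|I+X|^2+(1-r)I. \tag{4.5}$$
Take $X:=\sigma S$. Since the logarithm is operator monotone, (3.1) and monotone convergence give
$$\lim_{r\uparrow1}\mathcal E_{Q_r}(\nu)=\mathcal E_Q(\nu) \tag{4.6}$$
for every invariant $\nu$, even when the limit is infinite. Also $\mathbf P^{Q_r}\to\mathbf P^Q$ weak\*. Proposition 4.2 thus yields both $h(\nu)\le\mathcal E_Q(\nu)$ and (1.2).

We must still show that $\mathcal E_Q(\mathbf P^Q)\le h(\mathbf P^Q)$. Let $\alpha$ have law $\mathbf P^Q$, and obtain $\beta$ by flipping each spin independently with probability $(1-r)/2$. Apply Proposition 4.1 to the matrix $rS$. By (3.4),
$$\big|\mathcal E_{Q_r}(\mathbf P^Q)-\mathcal E_{Q_r}(\mathbf P^{Q_r})\big|\le\frac{1-r}2\log\frac{1+r}{1-r}\longrightarrow0 .$$
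Together with (4.6) and Proposition 4.2, this shows that
$$\mathcal E_Q(\mathbf P^Q)=\lim_{r\uparrow1}h(\mathbf P^{Q_r}).$$
Finally, $h$ is weak\* upper semicontinuous. Indeed, restricting the conditioning in its definition to a finite set gives a continuous function of $\nu$, and these functions decrease to $h$ as the set increases to $E$. Hence the last limit is at most $h(\mathbf P^Q)$. ∎

*Proof of Corollary 1.4.* Formula (1.3) follows from Theorem 1.1 and the expansion $-\log x=\sum_{k\ge1}(1-x^2)^k/(2k)$ on $[0,1]$.

Let $Q^{(n)}\to Q$ strongly. Then $\mathbf P^{Q^{(n)}}\to\mathbf P^Q$ weak\*, so $\limsup h(\mathbf P^{Q^{(n)}})\le h(\mathbf P^Q)$. For each $a\in D$, the quantity $\big((I-M^2)^ka,a\big)$ is jointly continuous in the kernel and the configuration. Hence each term of the series converges, and Fatou's lemma gives $\liminf h(\mathbf P^{Q^{(n)}})\ge h(\mathbf P^Q)$. ∎

## §5. Large Deviations

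Identify $E$ with $\Gamma\times D$. A **sofic approximation** $\Sigma$ consists of finite sets $V_n$ with $|V_n|\to\infty$, together with permutations $v\mapsto v\gamma$ of $V_n$ for $\gamma\in\Gamma$. It is required that for fixed $\gamma$ and $\gamma'$, all but $o(|V_n|)$ elements $v$ satisfy $(v\gamma)\gamma'=v(\gamma\gamma')$ and, if $\gamma\ne\gamma'$, also $v\gamma\ne v\gamma'$.

Put $E_n:=V_n\times D$ and $N:=|E_n|$. Define $\pi_v:E\to E_n$ by $\pi_v(\gamma,a):=(v\gamma,a)$. The **empirical measure** of $s\in\{\pm1\}^{E_n}$ is
$$L(s):=|V_n|^{-1}\sum_v\delta_{s\circ\pi_v}.$$
The **sofic entropy** per site (Bowen 2010) is
$$h_\Sigma(\nu):=\inf_{\mathcal U}\limsup_n\frac1N\log\#\{s:L(s)\in\mathcal U\},$$
where $\mathcal U$ ranges over the weak\* neighborhoods of $\nu$.

Say that positive contractions $Q^{(n)}$ on $\ell^2(E_n)$ **approximate** $Q$ if $N^{-1}\operatorname{tr}\big((Q^{(n)})^2\big)\to\tau(Q^2)$ and
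$$|V_n|^{-1}\sum_v|Q^{(n)}(\pi_ve,\pi_vf)-Q(e,f)|^2\to0\qquad(e,f\in E).$$
Such approximations always exist: copy slowly growing symmetric truncations of $Q$ onto $E_n$, then clip the eigenvalues to $[0,1]$. See Lyons and Thom (2016).

**Theorem 5.1.** *If $Q^{(n)}$ approximate $Q$, then for every invariant $\nu$,*
$$\inf_{\mathcal U}\limsup_n\frac1N\log\mathbf P^{Q^{(n)}}[L\in\mathcal U]=h_\Sigma(\nu)-\mathcal E_Q(\nu). \tag{5.1}$$
*The same holds if $\limsup$ is replaced by $\liminf$ both here and in the definition of $h_\Sigma$.*

*Proof.* Write $S_n:=2Q^{(n)}-I$. Let $\mathbf P_n$ and $\mathbf P_{n,r}$ be the measures with spin matrices $S_n$ and $rS_n$. We first claim that if $L(s_n)\to\nu$ along a subsequence, then along it,
$$N^{-1}\operatorname{tr}\big((s_nS_n)^k\big)\to\tau\big((\sigma S)^k\big)\qquad(k\ge1), \tag{5.2}$$
where $\sigma$ has law $\nu$.

For finite $F\subseteq\Gamma$, let $T$ retain the entries of $S$ between $(\gamma,a)$ and $(\gamma g,b)$ with $g\in F$. Let $T_n$ be its copy on $E_n$. In the normalized Hilbert–Schmidt norms, the two hypotheses give $\|S_n-T_n\|_2\to\|S-T\|_2$, which is small when $F$ is large. For fixed $F$, the operator norms of $T$ and $T_n$ are bounded. We may therefore replace the $k$ factors on each side of (5.2) one at a time, using successively larger sets $F$, with arbitrarily small total error. After these replacements, the left side is, up to $o(1)$, the integral against $L(s_n)$ of a function of finitely many spins. The right side is the integral of that function against $\nu$. This proves (5.2).

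Fix $r\in(0,1)$ and $\epsilon>0$. Expand the logarithm of (3.2) in its power series, and use (5.2) and (2.1). Since the weak\* topology is metrizable, we obtain a neighborhood $\mathcal U_0$ of $\nu$ such that for all large $n$,
$$\big|\log\mathbf P_{n,r}[s]+N\mathcal E_{Q_r}(\nu)\big|\le\epsilon N\qquad\text{whenever }L(s)\in\mathcal U_0. \tag{5.3}$$
By (4.5), $\mathbf P_n[s]\le r^{-N/2}\mathbf P_{n,r}[s]$. Sum over $s$, then let $\epsilon\to0$ and $r\to1$. By (4.6), this gives "$\le$" in (5.1).

For the reverse inequality, we may assume that $\mathcal E:=\mathcal E_Q(\nu)<\infty$. Given $\mathcal U$, choose a neighborhood $\mathcal U_1$ of $\nu$ and $\eta>0$ with the following property: if $L(s)\in\mathcal U_1$ and $s'$ differs from $s$ at fewer than $\eta N$ sites, then $L(s')\in\mathcal U$. Since $\mathbf P_{n,r}$ arises from $\mathbf P_n$ by independent flips,
$$\mathbf P_{n,r}[L\in\mathcal U_1]\le\mathbf P_n[L\in\mathcal U]+2^N(1-r)^{\eta N}.$$
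Choose $r$ so close to $1$ that $\mathcal E_{Q_r}(\nu)<\mathcal E+\epsilon$ and $2(1-r)^\eta<e^{-\mathcal E-3\epsilon}$. Then take $\mathcal U_0$ as in (5.3), and let $Z_n:=\#\{s:L(s)\in\mathcal U_0\cap\mathcal U_1\}$. For large $n$ with $Z_n\ge1$,
$$\mathbf P_n[L\in\mathcal U]\ge Z_ne^{-N(\mathcal E+2\epsilon)}-e^{-N(\mathcal E+3\epsilon)}\ge\tfrac12Z_ne^{-N(\mathcal E+2\epsilon)}.$$
The final bound is trivial when $Z_n=0$. This proves "$\ge$". All the estimates hold for every large $n$, so they apply to $\liminf$ as well. ∎

**Corollary 5.2.** *For every sofic approximation, $h_\Sigma(\nu)\le\mathcal E_Q(\nu)$, with equality iff $\nu=\mathbf P^Q$.*

*Proof.* Let $\mathcal A$ depend on a finite set $B$. Changing one spin changes $L(s)(\mathcal A)$ by at most $|B|/|V_n|$. Reveal the spins one at a time. By Lemma 3.1, the martingale of conditional expectations has increments at most $2|B|/|V_n|$. Its mean tends to $\mathbf P^Q(\mathcal A)$. By Azuma's inequality, $L$ lies outside any fixed neighborhood of $\mathbf P^Q$ with probability exponentially small in $N$. Thus the left side of (5.1) is $0$ at $\mathbf P^Q$ and negative elsewhere. ∎

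Combined with Theorem 1.1, this recovers Mészáros's equality $h_\Sigma(\mathbf P^Q)=h(\mathbf P^Q)$.

**Remark 5.3.** If $\Gamma$ is infinite and amenable, we may take the $V_n$ to be Følner sets and $Q^{(n)}:=Q{\restriction}E_n$. Sofic entropy then equals the usual entropy (Kerr and Li 2013). Theorem 5.1 identifies the large-deviation rate for the empirical measure of $\mathbf P^Q$ itself as $\mathcal E_Q-h$.

## §6. Quantitative Completeness

Let $\mathfrak S$ have law $\mathbf P^Q$ and put $p:=\tau(Q)$. Let $\kappa$ be the expected spectral measure of $Q{\restriction}\mathfrak S$:
$$\int g\,d\kappa=\mathbf E\big[\big(g(Q{\restriction}\mathfrak S)o,o\big);\ o\in\mathfrak S\big].$$
Its total mass is $p$.

**Theorem 6.1.** *For all $t\ge0$, we have $\kappa[0,t]\le2\sqrt{pt}$.*

The first step of the proof adapts an inverse-moment calculation from volume sampling; see Avron and Boutsidis (2013) and Dereziński and Warmuth (2018).

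*Proof.* We may assume $0<t<p$. Form $\mathfrak Z$ by deleting each point of $\mathfrak S$ independently with probability $\delta\in(0,1)$. Then $\mathfrak Z$ has law $\mathbf P^{(1-\delta)Q}$.

Fix a finite set $F$ and $e\in F$. Put $Q':=(1-\delta)Q{\restriction}F$ and $J:=Q'(I-Q')^{-1}$. By (1.1),
$$\mathbf P[\mathfrak Z\cap F=A]=\det(J{\restriction}A)/\det(I+J).$$
Also $\delta J\le Q{\restriction}F$. If $e\in A$ and this probability is positive, Cramer's rule gives, for every $b>0$,
$$(Q{\restriction}A+b)^{-1}(e,e)\le\frac1\delta\,(J{\restriction}A)^{-1}(e,e)=\frac1\delta\,\frac{\mathbf P[\mathfrak Z\cap F=A\setminus\{e\}]}{\mathbf P[\mathfrak Z\cap F=A]} .$$
Take expectations and let $F\uparrow E$. By strong convergence of the resolvents,
$$\mathbf E\big[(Q{\restriction}\mathfrak Z+b)^{-1}(e,e);\ e\in\mathfrak Z\big]\le1/\delta .$$
Letting $b\to0$, we see that the spectral subspace of $Q{\restriction}\mathfrak Z$ for $[0,t]$ has dimension at most $t/\delta$. Hence its spectral subspace $V_2$ for $(t,1]$ has dimension at least $(1-\delta)p-t/\delta$.

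Let $V_1$ be the spectral subspace of $Q{\restriction}\mathfrak S$ for $[0,t]$. Both $V_1$ and $V_2$ lie in $\ell^2(\mathfrak S)$. They meet only in $0$, since $(Qv,v)\le t\|v\|^2$ on $V_1$, while the opposite strict inequality holds on $V_2\setminus\{0\}$. By (2.2), $\kappa[0,t]\le\delta p+t/\delta$. Choose $\delta:=\sqrt{t/p}$. ∎

To remove the small eigenvalues altogether, we use the barrier method of Batson, Spielman, and Srivastava (2012); see also Spielman and Srivastava (2012).

**Lemma 6.2.** *Let $G$ be a finite Hermitian matrix with $G>a$ and $\operatorname{tr}(G-a)^{-1}\le\Phi$. Put $a':=a+1/(2\Phi)$. Then one row and the corresponding column can be deleted so that the remaining matrix $G'$ satisfies $G'>a'$ and $\operatorname{tr}(G'-a')^{-1}\le\Phi$.*

*Proof.* Every eigenvalue $\lambda$ satisfies $\lambda-a\ge1/\Phi$, so $\lambda-a'\ge(\lambda-a)/2$. Thus $R:=(G-a')^{-1}$ is positive, $\operatorname{tr}R\le2\Phi$, and
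$$\operatorname{tr}R-\operatorname{tr}(G-a)^{-1}\le(a'-a)\operatorname{tr}R^2\le\operatorname{tr}R^2/\operatorname{tr}R .$$
By the Schur complement formula, deleting index $i$ lowers the trace of the inverse by $R^2(i,i)/R(i,i)$. For some $i$, this is at least $\operatorname{tr}R^2/\operatorname{tr}R$. ∎

*Proof of Theorem 1.5.* Let $Q$ be the projection defining $\mathbf P^A$. Then $p=|A|$ and $(Q\widehat f,\widehat f)=\int_A|f|^2$. The measure $\mathbf P^A$ is ergodic, since it has trivial tail (Lyons 2003, Theorem 7.15). It suffices to prove (i) a.s. for each rational $\epsilon$, with $2^{-8}$ in place of $2^{-9}$.

Put $b:=2^{-8}\epsilon^2p$. By Theorem 6.1,
$$\int\frac{d\kappa(\lambda)}{\lambda+b}=\int_0^\infty\frac{\kappa[0,t]}{(t+b)^2}\,dt\le\pi\sqrt{p/b}=\frac{16\pi}\epsilon .$$
Let $G_n:=Q{\restriction}(\Lambda\cap[1,n])$. The inverse of a compression of a positive invertible operator is at most the compression of the inverse. By the ergodic theorem, a.e. $\Lambda$ therefore satisfies
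$$\operatorname{tr}(G_n+b)^{-1}\le\Phi:=60n/\epsilon$$
for all large $n$. Apply Lemma 6.2 successively $\lfloor\epsilon pn\rfloor$ times, starting from $a=-b$. The barrier rises by $\epsilon^2p/120-o(1)$, which exceeds $2b$ for large $n$. We obtain $\Lambda_n'\subseteq\Lambda\cap[1,n]$ with
$$|\Lambda'_n|=(1-\epsilon)pn+o(n),\qquad Q{\restriction}\Lambda_n'\ge b .$$

Fix one such $\Lambda$ that is generic for $\mathbf P^A$. Average the point masses at $(\Lambda-j,\Lambda'_n-j)$ over $1\le j\le n$, and take a weak\* limit point. This is an invariant law on pairs of sets. Its first marginal is $\mathbf P^A$, and its second has intensity $(1-\epsilon)p$. The conditions that the second set lie in the first, and that the compression of $Q$ to it be at least $b$, are closed and invariant. Hence they hold a.s.

Since $\mathbf P^A$ is ergodic, almost every ergodic component of this law has first marginal $\mathbf P^A$ and satisfies these two conditions. Some such component has second intensity at least $(1-\epsilon)p$. The ergodic theorem for that component proves (i).

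For (ii), note that $\mathbb Z\setminus\Lambda$ has law $\mathbf P^{\mathbb T\setminus A}$. By (i), it contains a set $W$ of density at least $(1-\epsilon)(1-p)$ such that
$$(I-Q){\restriction}W\ge c:=2^{-9}\epsilon^2(1-p).$$
Thus $\|I_WQ\|^2=\|QI_W\|^2\le1-c$. Every $v$ in the range of $Q$ therefore has at least $c\|v\|^2$ of its squared norm outside $W$. Take $\Lambda'':=\mathbb Z\setminus W$. ∎

## §7. Open Questions

**Question 7.1.** Does $\mathcal E_Q(\nu)-h(\nu)$ bound a constant multiple of the squared $\bar d$-distance between $\nu$ and $\mathbf P^Q$ on every group? Inequality (1.2) gives the corresponding bound for local events, but its proof does not produce an invariant coupling.

**Question 7.2.** Can the sets $\Lambda'$ of Theorem 1.5 be chosen to increase to $\Lambda$ as $\epsilon\downarrow0$, with bounds of the same order?

Our methods do not settle Question 10.1 of Lyons (2003), on whether the sample for an orthogonal sum of two subspaces can be split into samples for the summands.
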